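\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\sd}{\,\triangle\,}

\title{\bf Sharp Global Risk Bounds in Quasiconcave Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax risk for estimating a bounded quasiconcave function of $d\ge2$ variables, and the worst case risk of the least squares estimator. The estimator is given no bound on the function and has no tuning parameter. Its risk is of order $n^{-4/7}$ for $d=2$ and $n^{-2/(d+1)}$ for $d\ge4$, and these are the minimax rates. For $d=3$ its risk is of order $n^{-1/2}(\log n)^{3/4}$, while the minimax rate is $n^{-1/2}$. The proof builds on the truncation and peeling argument that \citet{C16} devised for univariate concave regression. We also show that the empirical measure converges at the exact rate $n^{-1/2}(\log n)^{3/4}$ uniformly over convex subsets of $\R^3$. The upper bounds on the risk extend to misspecified models.
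\end{abstract}

\section{Introduction}

This paper studies regression under the constraint that all upper level sets of the regression function are convex. Such functions are called quasiconcave. The data are
\begin{equation}\label{model}
Y_i=f(X_i)+z_i,\qquad 1\le i\le n,
\end{equation}
where the $X_i$ are i.i.d.\ from a distribution $P$ on $\R^d$, the errors $z_i$ are i.i.d.\ $N(0,\sigma^2)$ and independent of the design, and $f$ is quasiconcave. Quasiconcavity is the usual multivariate form of unimodality. It is also a standard assumption on utility and production functions, because, unlike concavity, it survives increasing transformations of the response.

In one dimension the problem is well understood. \citet{C16} removed a logarithmic factor from the risk bound for concave regression by a truncation argument, and \citet{CL19} obtained the rate $n^{-2/3}$ for the unimodal least squares estimator (LSE). In higher dimensions, densities with convex contours were studied by \citet{Ha87}, \citet{Ts97} and \citet{Po98}. The exponent $2/7$ occurs in their work on the planar case. The multivariate LSE for \eqref{model} was developed by \citet{MPJM24}, who showed how to compute it and proved an oracle inequality.

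We use a sequence formulation. For a function $g$ write $\theta^g=(g(X_1),\dots,g(X_n))$, and let $\theta^*=\theta^f$. Define
\[
K_n=\{\theta^g: g:\R^d\to\R\text{ is quasiconcave}\}.
\]
A vector $\theta$ belongs to $K_n$ exactly when $\theta_i\ge\min_{j\in J}\theta_j$ whenever $X_i$ lies in the convex hull of $\{X_j:j\in J\}$. Thus $K_n$ is a closed cone, although it is not convex. The LSE $\hat\theta$ is any measurable minimizer of $\|Y-\theta\|^2$ over $K_n$. The risk of an estimator $\tilde\theta$ is
\[
R(\tilde\theta,f)=\E\,\frac1n\|\tilde\theta-\theta^*\|^2,
\]
where the expectation is over the design and the errors.

The available upper bounds reduce the problem to the empirical process indexed by convex sets, in the manner of \citet{KDR19} and \citet{Han21}; see \citet{MPJM24}. For an estimator restricted to a bounded range, this reduction gives the rates
\begin{equation}\label{old}
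n^{-1/2}\quad(d=2),\qquad n^{-1/2}\log n\quad(d=3),\qquad n^{-2/(d+1)}\quad(d\ge4).
\end{equation}
The lower bound $n^{-2/(d+1)}$ is known already for bounded convex regression on a ball \citep{HW16}. So \eqref{old} is sharp for $d\ge4$. It leaves a polynomial gap for $d=2$ and a logarithmic gap for $d=3$, and it says nothing about the unrestricted LSE. To our knowledge neither the minimax rate nor the optimality of least squares has been settled in dimensions two and three. We resolve these questions here.

Section 2 states and discusses the results and outlines the arguments. Section 3 contains the proofs, and Section 4 treats regression functions that are not quasiconcave.

\section{Main Results}

We always assume that $d\ge2$ and $n\ge3$, and that $P$ has bounded support and a bounded density. The lower bounds also need the following condition.
\begin{itemize}
\item[(L)] The density of $P$ is bounded away from zero on some nonempty open set.
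\end{itemize}
Constants $c,C>0$, and those implicit in $\asymp$, depend only on $P$. Let $V(f)=\sup f-\inf f$, and let $\QQ_V$ be the set of quasiconcave functions with values in $[0,V]$. Put
\[
r_n(v)=\begin{cases}v^{6/7}n^{-4/7},&d=2,\\ v\,n^{-1/2}(\log n)^{3/4},&d=3,\\ v\,n^{-2/(d+1)},&d\ge4.\end{cases}
\]

\begin{theorem}\label{upper}
Every bounded quasiconcave $f$ satisfies
$R(\hat\theta,f)\le C\sigma^2\,r_n\big(1+V(f)/\sigma\big)$.
\end{theorem}

\begin{theorem}\label{minimax}
Assume (L) and let $V\ge\sigma$. For all $n\ge n_0(P,V/\sigma)$,
\[
\inf_{\tilde\theta}\sup_{f\in\QQ_V}R(\tilde\theta,f)\asymp
\begin{cases}\sigma^2r_n(V/\sigma),&d\ne3,\\ \sigma Vn^{-1/2},&d=3.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{lse}
Assume (L), and let $d=3$ and $V\ge\sigma$. For each $n\ge n_0(P,V/\sigma)$ there is an $f\in\QQ_V$ with
$R(\hat\theta,f)\ge c\,\sigma Vn^{-1/2}(\log n)^{3/4}$.
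\end{theorem}

Together these theorems show that the worst case risk of the LSE over $\QQ_V$ is of order $\sigma^2r_n(V/\sigma)$ in every dimension. The LSE is therefore minimax rate optimal if and only if $d\ne3$. Compared with \eqref{old}, we gain a power of $n$ in the plane, find the correct power of the logarithm in dimension three, and remove the range restriction. The upper bounds carry over to the $L_2(P)$ loss; see Remark \ref{pop}.

Dimension three requires us to settle a classical question about the empirical measure $P_n$ of $X_1,\dots,X_n$.

\begin{theorem}\label{sets}
Assume (L) and let $d=3$. For all large $n$,
\[
\E\sup_{A\ \mathrm{convex}}|P_n(A)-P(A)|\asymp n^{-1/2}(\log n)^{3/4}.
\]
\end{theorem}

For this discrepancy, \citet{St77} proved an upper bound with $(\log n)^{3/2}$, and chaining with brackets gives $\log n$. \citet{Du82} proved a lower bound with $(\log n)^{1/2}$, up to powers of $\log\log n$. We know of no sharper bounds. The power $3/4$ is familiar from lower layers in the plane \citep{Sh86,LS89}.

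Our results concern Gaussian errors and bounded designs. The estimator that attains $n^{-1/2}$ in dimension three searches over a net and uses $V$ and $\sigma$. We make no claim that it is practical.

\subsection{Proof Sketch}

The starting point is the following idea of \citet{C16}. Cut each candidate $\theta$ off at the range of $\theta^*$, enlarged by a multiple of $\sigma$. Peel the excess into level sets, and let the squared distance to $\theta^*$ pay for the noise in each of them. What remains is a bounded problem, to which entropy bounds apply without logarithmic loss.

In one dimension, fixing the mode determines where the peeled level sets lie. This fails for $d\ge2$, so we pay for their location with brackets. A layer at height $s\sigma$ beyond the range effectively sees only $ne^{-s^2/2}$ observations, which makes the cost summable (Lemma \ref{trunc}). We then continue the peeling inside the range. At a typical level, few coordinates of $\theta^*$ are close to that level, so the squared distance still pays for most of the noise. This yields $n^{-4/7}$ in the plane.

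In dimension three we represent a convex set by its distance function on a surrounding cube. The nearest point map behind this representation goes back to \citet{Du74}. Distance functions have bounded second derivatives and control the volume of symmetric differences (Lemma \ref{dist}). Talagrand's ellipsoid theorem then gives the power $3/4$. The same representation, with an adaptive subdivision in the spirit of \citet{BS67}, gives an entropy bound for $\QQ_1$ with no logarithm.

For Theorem \ref{lse} we take the level sets of $f$ to be polytopes. Convex sets very close to such a polytope collect little noise, while curved sets slightly farther away collect a lot. The LSE is thus drawn away from $f$. \citet{KGGS24} used piecewise affine functions in a similar way for convex regression.

\section{Proof of Main Results}

By scaling we take $\sigma=1$. Write $\ell=\log n$, and $|A|$ for the Lebesgue measure of $A$. Fix a cube $B_0$ containing the support of $P$, and let $\CC$ be the family of its convex subsets. Define
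\[
Z(A)=\sum_{i:X_i\in A}z_i,\qquad N(A)=\#\{i:X_i\in A\}.
\]

\subsection{Proof of Theorem \ref{upper}}

The theorem follows from the next proposition, which is proved in Section 3.2.

\begin{proposition}\label{key}
For a bounded quasiconcave $g$, let
\[
\Xi(g)=\sup_{\theta\in K_n}\Big\{\langle z,\theta-\theta^g\rangle-\tfrac18\|\theta-\theta^g\|^2\Big\}.
\]
Then $\E\,\Xi(g)\le Cn\,r_n(1+V(g))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{upper}]
Since $\|Y-\hat\theta\|\le\|Y-\theta^*\|$,
\[
\|\hat\theta-\theta^*\|^2\le2\langle z,\hat\theta-\theta^*\rangle\le\tfrac14\|\hat\theta-\theta^*\|^2+2\,\Xi(f).
\]
Rearrange and take expectations.
\end{proof}

The same proof applies to least squares over any closed subset of $K_n$ containing $\theta^*$. For instance, monotonicity may be imposed as well.

\subsection{Proof of Proposition \ref{key}}

We use two known results. A bracket $[\underline A,\overline A]$ is the family of sets lying between $\underline A$ and $\overline A$, and its size is the measure of $\overline A\setminus\underline A$.

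\begin{theorem}[\citealp{Br76}; see \citealp{Du14}, Chapter 8]\label{bron}
For $0<h\le1$, the convex subsets of a fixed cube in $\R^d$ are covered by $\exp(Ch^{-(d-1)/2})$ brackets of Lebesgue size at most $h$.
\end{theorem}

Since $P$ has a bounded density, the same holds when size is measured by $P$.

\begin{theorem}[Ellipsoid theorem; \citealp{Ta14}, Section 4.1]\label{ell}
The ellipsoid $\{x\in\ell^2:\sum_jj^2x_j^2\le1\}$ has successively finer partitions $\mathcal A_0,\mathcal A_1,\dots$, where $\mathcal A_0$ is trivial and $\mathcal A_k$ has at most $2^{2^k}$ cells, with the following property. If $\mathcal A_k(x)$ is the cell containing $x$, then $\sum_k(2^k\operatorname{diam}\mathcal A_k(x))^2$ is at most an absolute constant.
\end{theorem}

Adding a constant changes nothing, so we prove the proposition for $g=f\in\QQ_V$. Let $A^*_\lambda=\{x\in B_0:f(x)>\lambda\}$. For $a>0$ define
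\[
W_\lambda(A)=\sum_{i:X_i\in A\sd A_\lambda^*}|\theta_i^*-\lambda|,\qquad
\Gamma_a(\lambda)=\sup_{A\in\CC}\{Z(A)-Z(A^*_\lambda)-aW_\lambda(A)\}.
\]
For $\theta\in K_n$, let $A_\lambda$ be the convex hull of $\{X_i:\theta_i>\lambda\}$. It contains no other design point. Integrating coordinate by coordinate gives
\[
\langle z,\theta-\theta^*\rangle=\int\big(Z(A_\lambda)-Z(A_\lambda^*)\big)\,d\lambda,\qquad
\|\theta-\theta^*\|^2=2\int W_\lambda(A_\lambda)\,d\lambda.
\]
Hence, for all $\theta\in K_n$,
\begin{equation}\label{peel}
\langle z,\theta-\theta^*\rangle-\frac a2\|\theta-\theta^*\|^2\le\int_\R\Gamma_a(\lambda)\,d\lambda.
\end{equation}
Our first lemma bounds the contribution of the levels removed by truncation.

\begin{lemma}\label{trunc}
For every $a>0$,
\[
\E\int_{\R\setminus[-1/a,\,V+1/a]}\Gamma_a(\lambda)\,d\lambda\le Ca^{-1}n^{(d-1)/(d+1)}.
\]
\end{lemma}

\begin{proof}
Let $s\ge1$ and $\lambda=V+s/a$. Then $A_\lambda^*$ is empty and $\Gamma_a(\lambda)\le\sup_A\sum_{X_i\in A}(z_i-s)$. For $A$ in a bracket of $P$-size at most $h$, this sum is at most
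\[
T=\sum_{X_i\in\underline A}(z_i-s)+\sum_{X_i\in\overline A\setminus\underline A}(z_i-s)_+.
\]
Put $p=e^{-s^2/2}$. We have $\E e^{s(z_1-s)}=p\le1$ and $\E e^{s(z_1-s)_+}\le1+p$. So $\E e^{sT}\le e^{nhp}$.

If $np\ge1$, use Theorem \ref{bron} with $h=(np)^{-2/(d+1)}$. If $np<1$, use the single bracket $[\emptyset,B_0]$. In both cases Lemma \ref{max} of the appendix gives
\[
\E\Gamma_a(\lambda)\le Cs^{-1}\big(ne^{-s^2/2}\big)^{(d-1)/(d+1)}.
\]
For $\lambda=-s/a$ the same argument applies to $-z$ and the complements of convex sets. Integrating over $s\ge1$ proves the lemma.
\end{proof}

The next two lemmas concern $d=3$. Let $\mathbb B$ be the closed unit ball and $S$ the boundary of $[-2,2]^3$. For a nonempty compact convex $A\subset\mathbb B$, write $u_A(y)=\operatorname{dist}(y,A)$.

\begin{lemma}\label{dist}
On each of the six planes containing a face of $S$, the function $u_A$ is $1$-Lipschitz, its gradient is Lipschitz, and $0\le\nabla^2u_A\le I$. On $S$ we have $1\le u_A\le5$. For any two such sets,
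\begin{equation}\label{vol}
|A'\setminus A|\le C\int_S(u_A-u_{A'})_+ .
\end{equation}
\end{lemma}

\begin{proof}
The function $u_A$ is convex and $1$-Lipschitz. On each plane it is an infimum of the functions $|y-x|$, $x\in A$. These have Hessian at most $I$, because $|y-x|\ge1$. The first assertions follow.

Let $p(y)$ be the point of $A$ nearest to $y$. Since $p$ is $1$-Lipschitz and $u_A\ge1$ on $S$, the map
\[
\Phi(y,t)=p(y)+t\,\frac{y-p(y)}{u_A(y)}
\]
is Lipschitz on $S\times[0,2]$ with an absolute constant. Take $x\in A'\setminus A$. The ray from $p(x)$ through $x$ meets $S$ at a point $y$ with $p(y)=p(x)$. So $x=\Phi(y,t)$ with $t=|x-p(x)|\le2$, and $u_{A'}(y)\le|y-x|=u_A(y)-t$. Thus $A'\setminus A$ lies in the image under $\Phi$ of $\{(y,t):0<t\le u_A(y)-u_{A'}(y)\}$, which proves \eqref{vol}.
\end{proof}

\begin{lemma}\label{three}
Let $d=3$, let $B$ be a parallelepiped and let $x\ge0$. With probability at least $1-3e^{-x}$, all convex $A\subset B$ satisfy
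\[
|Z(A)|\le C\sqrt{n|B|}\,(\ell^{3/4}+\sqrt x)+C\ell(1+x).
\]
\end{lemma}

\begin{proof}
We may assume that $|B|\le|B_0|$, since otherwise the claim follows from the case $B=B_0$. Replacing $A$ by the convex hull of its design points, we need only consider nonempty compact sets. Map $B$ affinely onto a cube inscribed in $\mathbb B$, and compute $u_A$ from the image of $A$. By \eqref{vol},
\[
P(A\sd A')\le C|B|\,\|u_A-u_{A'}\|_{L_2(S)}.
\]

On each of the six planes, multiply $u_A$ by a fixed smooth cutoff that equals one on the face. Expand the product in the Fourier basis of a larger square containing its support. List all coefficients in order of increasing frequency $\omega$. The $j$th has $1+|\omega|^2\ge cj$. By Lemma \ref{dist} and Parseval's identity, the coefficient sequence lies in a fixed multiple of the ellipsoid of Theorem \ref{ell}.

Pulling back the partitions of that theorem, we obtain partitions of our family of sets. In the notation of Lemma \ref{chain} they satisfy
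\[
\Delta_k(A)\le C|B|2^{-k}\beta_k(A),\qquad\sum_k\beta_k(A)^2\le C.
\]
Let $m\ge1$ be the least integer with $4^m\ge n|B|$, so that $m\le C\ell$. Refine $\mathcal A_m$ by the $\exp(C2^m)$ brackets of $P$-size $C|B|2^{-m}$ supplied by Theorem \ref{bron}. Apply Lemma \ref{chain} with $H_k=C2^k$, taking $\pi_0A$ to be a fixed singleton. The main term is $C\sqrt{n|B|}\sum_{k<m}\beta_k^{1/2}$, which is at most $C\sqrt{n|B|}\,m^{3/4}$ by H\"older's inequality. The remaining terms sum to at most $C\sqrt{n|B|}(1+\sqrt x)+Cm(1+x)$.
\end{proof}

Write $G=\sqrt n\,\ell^{3/4}$. For $d=3$, Lemma \ref{three} with $B=B_0$ gives
\begin{equation}\label{global}
\Big(\E\sup_{A\in\CC}Z(A)^2\Big)^{1/2}\le CG,\qquad \E\sup_{A\in\CC}|N(A)-nP(A)|\le CG.
\end{equation}
The second bound follows from the first by symmetrization and the comparison of Rademacher with Gaussian averages.

\begin{proof}[Proof of Proposition \ref{key}]
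Write $\Gamma=\Gamma_{1/4}$ and $v=V+1$. By \eqref{peel} and Lemma \ref{trunc}, it suffices to bound $\E\int_{-4}^{V+4}\Gamma(\lambda)\,d\lambda$. Note that $\Gamma(\lambda)\le2\sup_A|Z(A)|$. So \eqref{global} settles the case $d=3$.

For other $d$, take $n^{-2/(d+1)}\le h\le1$ and put $h_k=2^{-k}h$. Assign each set to one bracket of each $P$-size $h_k$, and let $\mathcal A_k$ group sets with the same assignments for $h_0,\dots,h_k$. Stop at the first $m\ge1$ with $h_m\le n^{-2/(d+1)}$. Lemma \ref{chain} applies with $H_k=Ch_k^{-(d-1)/2}$ and $\Delta_k\le h_k$. Integrating its tail bound gives
\begin{equation}\label{osc}
\E\sup_A|Z(A)-Z(\pi_0A)|\le C\sqrt n\sum_{k=0}^mh_k^{(3-d)/4}+Cn^{(d-1)/(d+1)}.
\end{equation}
For $d\ge4$ take $h=1$, with $\mathcal A_0$ trivial and $\pi_0A=\emptyset$. The right side is at most $Cn^{(d-1)/(d+1)}$, which settles this case.

Now let $d=2$. If $v>n^{2/3}$, then $r_n(v)>1$ and the trivial bound $\Xi\le2\|z\|^2$ suffices. Otherwise put
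\[
t=v^{3/7}n^{-2/7}\le1,\qquad h=n^{-2/3}t^{-4/3}\in[n^{-2/3},1].
\]
Let $M(\lambda)=\#\{i:|\theta_i^*-\lambda|<t\}$. Then $W_\lambda(A)\ge tN(A\sd A^*_\lambda)-tM(\lambda)$, and therefore
\begin{align*}
\Gamma(\lambda)\le{}&\frac t4M(\lambda)+\max_A\Big\{Z(\pi_0A)-Z(A_\lambda^*)-\frac t4N(\pi_0A\sd A_\lambda^*)\Big\}\\
&+\sup_A|Z(A)-Z(\pi_0A)|+\frac t4\sup_AN(A\sd\pi_0A).
\end{align*}
We bound the expectations of the last three terms.
\begin{itemize}
\item Given the design, $Z(\pi_0A)-Z(A_\lambda^*)$ is centered Gaussian with variance $N(\pi_0A\sd A_\lambda^*)$. Lemma \ref{max} with $\beta=t/2$ bounds the first by $Ch^{-1/2}/t$.
\item By \eqref{osc}, the second is at most $C(\sqrt n\,h^{1/4}+n^{1/3})$.
\item The set $A\sd\pi_0A$ lies in the gap of one of $\exp(Ch^{-1/2})$ brackets. Lemma \ref{max} with $\beta=1$ bounds the third by $Ct(nh+h^{-1/2})$.
\end{itemize}
Each bound is at most $Cn^{1/3}t^{-1/3}$. Since $\int M(\lambda)\,d\lambda=2nt$,
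\[
\E\int_{-4}^{V+4}\Gamma(\lambda)\,d\lambda\le C\big(nt^2+vn^{1/3}t^{-1/3}\big)\le Cv^{6/7}n^{3/7}.\qedhere
\]
\end{proof}

For later use we record an identity. If $f$ and $g$ have upper level sets $A_\lambda$ and $A'_\lambda$, then for any measure $\mu$,
\begin{equation}\label{double}
\int(f-g)^2d\mu=2\iint_{\lambda<\lambda'}\big\{\mu(A'_{\lambda'}\setminus A_\lambda)+\mu(A_{\lambda'}\setminus A'_\lambda)\big\}\,d\lambda\,d\lambda'.
\end{equation}

\begin{remark}\label{pop}
Let $f\in\QQ_V$, and let $\hat f$ be a quasiconcave interpolant of $\hat\theta$, clipped to $[0,V]$. Then
\[
\E\|\hat f-f\|^2_{L_2(P)}\le2R(\hat\theta,f)+CV^2n^{-2/(d+1)}.
\]
Indeed, $\E\exp\{nP(D)/2-N(D)\}\le1$ for every fixed set $D$. Apply Lemma \ref{max} to the sets $D=\underline A\setminus\overline{A'}$, formed from brackets of size $n^{-2/(d+1)}$. This gives
\[
\E\sup_{A,A'\in\CC}\{nP(A\setminus A')-2N(A\setminus A')\}\le Cn^{(d-1)/(d+1)}.
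\]
The claim follows from \eqref{double}, because clipping does not increase the error at any design point.
\end{remark}

\subsection{Proof of Theorem \ref{minimax}}

For $d\ne3$ the upper bound is Theorem \ref{upper}. For $d=3$ it rests on the following entropy bound.

\begin{lemma}\label{entropy}
Let $d=3$ and $0<\epsilon\le1$. The class $\QQ_1$ has an $\epsilon$-net in $L_2(\mathbb B)$ with at most $\exp(C\epsilon^{-2})$ elements.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to ordered smooth surfaces.}
For $f\in\QQ_1$ and $\lambda\in[0,1]$, let $A_\lambda$ be the closure of $\{f>\lambda\}\cap\mathbb B$. Replace the empty ones by a single point of $\mathbb B$ common to all the nonempty ones. The functions $u_\lambda=u_{A_\lambda}$ are nondecreasing in $\lambda$. Put
\[
F(y,t)=|\{\lambda\in[0,1]:u_\lambda(y)\le t\}|.
\]
Use primes for the objects attached to a second function $f'$. For each $y$,
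\[
2\iint_{\lambda<\lambda'}\big(u_\lambda(y)-u'_{\lambda'}(y)\big)_+\,d\lambda\,d\lambda'=\int\big(F'(y,t)-F(y,t)\big)_+^2\,dt.
\]
So \eqref{double} and \eqref{vol} give $\|f-f'\|_{L_2(\mathbb B)}\le C\|F-F'\|_{L_2(S\times[1,5])}$.

Divide $S$ into $96$ unit squares and fix one of them. For each integer $m\ge1$, we will sort the functions $F$ into $\exp(C4^m)$ classes of $L_2$ diameter at most $C2^{-m}$ over this square. That will prove the lemma.

For $\lambda<\lambda'$, the difference $g=u_{\lambda'}-u_\lambda$ is nonnegative on the whole plane of the square, and $\|\nabla^2g\|\le1$. Evaluating $g$ at $y-\nabla g(y)$ gives the classical inequality of Glaeser:
\begin{equation}\label{gl}
|\nabla g|^2\le2g,\qquad\text{so }\sqrt g\text{ is $1$-Lipschitz.}
\end{equation}

\emph{Step 2: records.}
For $0\le k\le m$, let $\delta_k=4^{k-m}$ and $\Lambda_k=\{0,\delta_k,\dots,1-\delta_k\}$. Thus finer spatial scales use fewer levels. Let $Q$ be a dyadic subsquare of side $2^{-k}$ with center $y_Q$. Call $\lambda\in\Lambda_k$ \emph{thin at $Q$} if
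\[
u_{\lambda+\delta_k}(y_Q)-u_\lambda(y_Q)\le45\cdot4^{-k}.
\]
For $k=0$ every level is thin. By \eqref{gl}, a level that is thin at $Q$ is also thin at the parent of $Q$.

The \emph{label} of $\lambda$ at $Q$ is $\lfloor4^ku_\lambda(y_Q)\rfloor$. The thin levels with a given label $j$ form a run $R$ of consecutive elements of $\Lambda_k$, because all levels with that label, except possibly the last, are thin. For each nonempty run we make a \emph{record} $(R,j,\gamma)$, where $\gamma$ is $\nabla u_{\min R}(y_Q)$ rounded to $2^{-k}\mathbb Z^2$. By \eqref{gl} and Taylor's formula, all $\lambda\in R$ and $y\in Q$ satisfy
\begin{equation}\label{plane}
|u_\lambda(y)-j4^{-k}-\langle\gamma,y-y_Q\rangle|\le4\cdot4^{-k},\qquad|\nabla u_\lambda(y)-\gamma|\le4\cdot2^{-k}.
\end{equation}
Two functions are put in the same class if they have the same records at every square.

\emph{Step 3: a bound on the records.}
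We claim that
\begin{equation}\label{pack}
\sum_{\text{all records}}\sqrt{\#R}\le C4^m.
\end{equation}
Fix $y$. Let $Q_k$ be the square of side $2^{-k}$ containing $y$, and let $\nu$ be the image of Lebesgue measure on $[0,1]$ under $\lambda\mapsto u_\lambda(y)$.

Consider a record at $Q_k$. The interval $[\min R,\max R+\delta_k]$ has length $\delta_k\#R$. Over this interval $u_\lambda(y_{Q_k})$ varies by at most $46\cdot4^{-k}$, so by \eqref{gl}, $u_\lambda(y)$ varies by at most $C4^{-k}$. Hence some interval $J=[i4^{-k},(i+1)4^{-k})$ within $C4^{-k}$ of $u_{\min R}(y)$ has $\nu(J)\ge c\delta_k\#R$. If two records select the same $J$, then by \eqref{gl} their labels differ by at most $C$. So each $J$ is selected at most $C$ times. Writing $J_k(t)$ for the interval containing $t$, we obtain
\[
\delta_k\sum_{R\text{ at }Q_k}\sqrt{\#R}\le C\int\Big(\frac{\delta_k}{\nu(J_k(t))}\Big)^{1/2}\mathbf 1\{\nu(J_k(t))\ge c\delta_k\}\,d\nu(t).
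\]
The ratio $\delta_k/\nu(J_k(t))$ grows by a factor of at least four with each $k$. Thus the right sides sum over $k$ to at most $C$. Integrating over $y$, and using $\delta_k|Q_k|=4^{-m}$, proves \eqref{pack}.

\emph{Step 4: the number of classes.}
The records for $k=0$ take $Cm$ bits to describe. Suppose the records at a square are known, and let $Q$ be one of its four children. Every level thin at $Q$ belongs to a known run $R$. By \eqref{plane}, the levels of $R$ have at most $C$ possible labels and rounded gradients at $Q$. The part of $R$ belonging to a given record at $Q$ is specified by two endpoints in $R$. So the records at $Q$ take at most $C\sum_R\log(2\#R)$ further bits. By \eqref{pack}, each class is described by a string of at most $C4^m$ bits.

\emph{Step 5: the diameter of a class.}
Let $F$ and $F'$ have the same records, and suppose that $F'(y,t)-F(y,t)>2\delta_k$. Then some $\lambda\in\Lambda_k$ satisfies $F(y,t)<\lambda<\lambda+\delta_k<F'(y,t)$. Consequently
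\begin{equation}\label{between}
u'_\lambda(y)\le u'_{\lambda+\delta_k}(y)\le t<u_\lambda(y).
\end{equation}
We show by induction that $\lambda$ is thin at $Q_j$ for all $j\le k$. This holds for $j=0$. If it holds for some $j<k$, then \eqref{plane} gives $u_\lambda(y)-u'_\lambda(y)\le8\cdot4^{-j}$. By \eqref{between},
\[
u'_{\lambda+\delta_{j+1}}(y)-u'_\lambda(y)\le32\cdot4^{-(j+1)}.
\]
Since $(\sqrt{32}+1)^2<45$, \eqref{gl} shows that $\lambda$ is thin at $Q_{j+1}$ for $F'$, and hence for $F$.

By \eqref{plane} and \eqref{between}, $(y,t)$ therefore lies within vertical distance $4\cdot4^{-k}$ of the plane of a record at $Q_k$. If there are $N_k$ records at scale $k$, the set $\{F'-F>2\delta_k\}$ has measure at most $8\cdot16^{-k}N_k$. Thus, by \eqref{pack},
\[
\int(F'-F)_+^2\le C\delta_0^2+C\sum_{k=0}^m\delta_k^216^{-k}N_k\le C16^{-m}\Big(1+\sum_kN_k\Big)\le C4^{-m}.
\]
Exchanging $F$ and $F'$ completes the proof.
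\end{proof}

For all lower bounds we use (L) and an affine change of coordinates, so that the density of $P$ is bounded below on
\[
D=[-2,2]^{d-1}\times[-1,d+3].
\]
Points are written $(x,t)$ with $x\in\R^{d-1}$. For a function $u$ on $[-1,1]^{d-1}$, put
\[
E(u)=\{(x,t):x\in[-1,1]^{d-1},\ u(x)\le t\le d+2\}.
\]
If $u_1\le\dots\le u_m$ are convex, then $(V/m)\sum_j\mathbf 1_{E(u_j)}$ belongs to $\QQ_V$.

Fix a nonzero smooth $\phi\ge0$ supported in the open unit cube of $\R^{d-1}$, such that $\phi$ and its derivatives up to order three have norm at most one. For a cube $Q$ with side $s$ and lower corner $x_Q$, let $\phi_Q(x)=s^2\phi((x-x_Q)/s)$.

\begin{proof}[Proof of Theorem \ref{minimax}]
\emph{Upper bound for $d=3$.} By Lemma \ref{entropy} and rescaling, $\QQ_V$ has an $\epsilon$-net $\mathcal G$ in $L_2(P)$ with $\log\#\mathcal G\le CV^2/\epsilon^2$. Let $\tilde\theta$ be the least squares estimator over $\mathcal G$, and let $g\in\mathcal G$ be closest to $f$. Inequality \eqref{oracle} below holds with $K_n$ replaced by this net. By Lemma \ref{max} with $\beta=1/4$, the corresponding $\Xi(g)$ has mean at most $4\log\#\mathcal G$. Hence $R(\tilde\theta,f)\le3\epsilon^2+CV^2/(n\epsilon^2)$. Take $\epsilon^2=Vn^{-1/2}$.

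\emph{Lower bound.} We use Assouad's method. Let $m$ and $1/w$ be integers with $w^2\le1/m$, and put $\delta=V/m$. Tile $[-1,1]^{d-1}$ by cubes $Q$ of side $w$. For independent fair bits $\omega_{j,Q}$, define
\[
u_j(x)=|x|^2+\frac jm+\sum_Q\omega_{j,Q}\phi_Q(x),\qquad f=\delta\sum_{j=1}^m\mathbf 1_{E(u_j)}\in\QQ_V.
\]
Each bit changes $f$ by $\delta$ on a set of probability $\asymp w^{d+1}$, and these sets are disjoint. If such a set contains $N$ design points, then given the design, the Bayes squared error on those points is at least
\[
\tfrac14\delta^2N\,\Pr\big(z_1>\delta\sqrt N/2\big).
\]
Suppose that $\delta\le1$ and $nw^{d+1}\delta^2\asymp1$. Then $\E N\asymp\delta^{-2}\ge1$. By the Paley--Zygmund and Markov inequalities, $N\asymp\delta^{-2}$ with probability at least $c$. So each bit contributes at least $c$, and the minimax risk is at least $cmw^{-(d-1)}/n$.

For $d\in\{2,3\}$, take $w\asymp(nV^2)^{-1/(d+5)}$ and $m=w^{-2}$. This gives $cV^{6/7}n^{-4/7}$ and $cVn^{-1/2}$ respectively. For $d\ge4$, take $m=\lceil V\rceil$ and $w\asymp n^{-1/(d+1)}$. This gives $cVn^{-2/(d+1)}$.
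\end{proof}

\subsection{Proofs of Theorems \ref{lse} and \ref{sets}}

From now on $d=3$. Let $\mathcal D$ be the event that $\sup_{A\in\CC}|N(A)-nP(A)|\le n^{11/20}$. By \eqref{global}, its probability tends to one. Since $A\cap A'$ is convex, on $\mathcal D$ we have
\begin{equation}\label{count}
|N(A\sd A')-nP(A\sd A')|\le4n^{11/20}\qquad\text{for all }A,A'\in\CC.
\end{equation}

We need the following form of Sudakov's minoration \citep[Section 2.4]{Ta14}. There is an absolute constant $L$ with this property. Let $t_1,\dots,t_M$ be at mutual distance at least $r$ in the canonical metric of a centered Gaussian process $(\xi_t)$. Let $T_i$ be a finite set within distance $r/L$ of $t_i$. Then
\begin{equation}\label{sud}
\E\max_{t\in\bigcup_iT_i}\xi_t\ge\frac rL\sqrt{\log M}+\min_i\E\max_{t\in T_i}\xi_t.
\end{equation}

Our first lemma shows that curved sets collect much noise. Its multiscale construction follows the pattern of the lower bounds for planar matching \citep{Sh86,Ta14}, with Hessians in place of slopes.

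\begin{lemma}\label{curved}
There is $c_1>0$ such that the following holds for large $n$. For each power of two $w\in[n^{-1/7},1/2]$ there is a finite family $\mathcal V$ of functions $v:[-1,1]^2\to[0,w^2]$, with $|x|^2+v$ convex, such that
\[
\E\max_{v\in\mathcal V}Z\big(E(|x|^2+v+b)\big)\ge c_1G\qquad\text{for every }b\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a small power of two and $\kappa$ a small constant. Put $s_k=w\rho^k$, and let $q$ be the largest integer with $s_q\ge n^{-1/5}$. Then $q\asymp\ell$. Set $\alpha=\kappa/\sqrt q$.

We build a tree of functions with root $0$. Let $v$ be a node at depth $k-1$. Call a dyadic square of side $s_k$ \emph{free} if $\|\nabla^2v\|\le1$ throughout it. Each child of $v$ will be obtained by adding $\alpha\phi_Q$ for some of the free squares $Q$. By induction, every node satisfies $\|\nabla^2v\|\le1+\alpha\le2$ and $0\le v\le w^2$. In particular $|x|^2+v$ is convex.

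We check that many squares are free. Write $v=\sum_{i<k}v_i$, where $v_i$ was added at depth $i$. The Hessian of $v_i$ is bounded by $\alpha$, is $(\alpha/s_i)$-Lipschitz, and has mean zero on each dyadic square of side $s_i$. Therefore
\[
\Big|\int\langle\nabla^2v_i,\nabla^2v_j\rangle\Big|\le C\alpha^2\rho^{|i-j|},\qquad\text{and so}\qquad\int\|\nabla^2v\|^2\le C\kappa^2.
\]
Also, $\nabla^2v$ varies by at most $C\alpha\rho\le1/2$ on a square of side $s_k$. So $\|\nabla^2v\|\ge1/2$ throughout any square that is not free. For small $\kappa$, at least half of the squares are free.

By the Varshamov--Gilbert bound we can choose at least $\exp(cs_k^{-2})$ children at mutual $L_1$ distance at least $c\alpha s_k^2$. All descendants of a child lie within $L_1$ distance $C\alpha\rho^2s_k^2$ of it. Let $\mathcal V$ be the set of nodes at depth $q$.

Condition on a design in $\mathcal D$. The squared canonical distance between two sets is $N(A\sd A')$. Since $n\alpha s_q^2$ is of larger order than $n^{11/20}$, \eqref{count} shows that \eqref{sud} applies at every node, with $r^2=cn\alpha s_k^2$, provided $\rho$ is a small enough constant. Each generation adds at least $c\sqrt{n\alpha}$ to the expected maximum. The total is at least $cq\sqrt{n\alpha}\ge cG$. For designs outside $\mathcal D$, the conditional expected maximum is nonnegative.
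\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
The upper bound is in \eqref{global}. For the lower bound, let $\varepsilon_i$ be independent signs, and put
\[
U_k=\E\sup_{A\in\CC}\Big|\sum_{i\le k}\varepsilon_i\mathbf 1_A(X_i)\Big|.
\]
This is nondecreasing in $k$, and \eqref{global} gives $U_k\le C\sqrt k\,\ell^{3/4}$ for $k\le n$. Write $z_i=\varepsilon_i\int_0^\infty\mathbf 1\{|z_i|>t\}\,dt$. By Lemma \ref{curved}, for any $T>0$,
\[
c_1G\le\E\sup_A|Z(A)|\le TU_n+CG\int_T^\infty\Pr(|z_1|>t)^{1/2}\,dt.
\]
A large constant $T$ gives $U_n\ge cG$. Desymmetrization gives $U_n\le2\E\sup_A|N(A)-nP(A)|+\sqrt n$, and the theorem follows.
\end{proof}

We now define the hard function. Let $w\in[n^{-1/7},1/2]$ be a power of two, and put $h=w^2$, $m=1/(2h)$ and $\delta=V/m$. Let $u_0$ be obtained from $x_1^2+x_2^2$ by interpolating each summand linearly on the grid $w\mathbb Z$. It is convex, affine on each grid square, and satisfies $|x|^2\le u_0\le|x|^2+h/2$. Define
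\begin{equation}\label{hard}
E_j=E(u_0+2jh),\qquad f=\delta\sum_{j=1}^m\mathbf 1_{E_j}.
\end{equation}
We choose $w$ as large as possible subject to $n\delta^2\le c_1VG$. For large $n$ this gives
\begin{equation}\label{scales}
n\delta^2\asymp VG,\qquad nh\delta\asymp G,\qquad h\asymp V^{-1/2}n^{-1/4}\ell^{3/8}.
\end{equation}
The next lemma shows that sets very close to $E_j$ collect little noise.

\begin{lemma}\label{flat}
Fix a small power of two $\eta$. With probability tending to one, every $j\le m$ and every $A\in\CC$ with $|(A\sd E_j)\cap D|\le\eta^4h$ satisfy
\[
|Z(A)-Z(E_j)|\le C\sqrt\eta\,G.
\]
\end{lemma}

\begin{proof}
We cover $A\sd E_j$ by parallelepipeds from a deterministic family of at most $n^3$ members. By Lemma \ref{three} with $x=5\ell$, with probability tending to one all members $B$ satisfy
\begin{equation}\label{box}
\sup_{A'\subset B\text{ convex}}|Z(A')|\le C\big(G\sqrt{|B|}+\ell^2\big).
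\end{equation}

For large $n$, the set $A$ contains every point of $E_j$ at distance at least $\eta$ from the boundary of $E_j$. Otherwise it would miss half a ball of radius $\eta$ in $E_j$. In particular $A$ contains the ball of radius $1/2$ about $(0,0,4)$. Also, $A$ lies in the $\eta$-neighborhood of $E_j$. Otherwise it would contain a point at distance exactly $\eta$ from $E_j$, together with the cone from that point over this ball. The tip of that cone has volume at least $c\eta^3$ in $D\setminus E_j$.

Let $U=[-1+2\eta,1-2\eta]^2$. Outside the prism $U\times[-1,4]$, the set $A\sd E_j$ thus lies in five boxes with disjoint interiors and volume at most $C\eta$. Four run along the sides of $E_j$ and one along its top. By \eqref{box} they contribute at most $C\sqrt\eta\,G$.

The function $u(x)=\inf\{t:(x,t)\in A\}$ is finite and convex on $[-1+\eta,1-\eta]^2$. Let $e=u-u_0-2jh$. For each grid square $Q\subset U$, let $Q^*$ be the concentric square of side $3w$, and put $b_Q=h^{-1}\int_{Q^*}|e|$. Then $\sum_Qb_Q\le9\eta^4$. We have three pointwise bounds.
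\begin{itemize}
\item On $Q$, $e\ge-9b_Q$. Indeed $e$ is convex on $Q$, and we can average $e(x)\ge2e((x+x')/2)-e(x')$ over $x'\in Q$.
\item At points $x\in Q$ at distance at least $\eta w$ from $\partial Q$, $e(x)\le b_Q/\eta^2$. Indeed $e\ge e(x)$ on half of the disc of radius $\eta w$ about $x$.
\item On $Q$, $e\le C(b_Q+h)$. Indeed $e$ is within $Ch$ of a convex function on $Q^*$, and the same argument applies with discs of radius $w$.
\end{itemize}
Divide $Q$ into its inner square and four rim rectangles of area at most $\eta h$. Above each piece, the part of $A\sd E_j$ in the prism lies in a parallelepiped centered on the facet of $E_j$. Round its height up to a power of two that is at least $\eta^2h$. This produces the required deterministic family. The volumes are at most $Ch(b_Q/\eta^2+\eta^2h)$ for the inner piece and $C\eta h(b_Q+h)$ for the others.

There are at most $4/h$ squares. By \eqref{box} and the Cauchy--Schwarz inequality, the prism contributes at most
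\[
CG\Big(\sum_Q(b_Q/\eta^2+\eta^2h)\Big)^{1/2}+CG\Big(\eta\sum_Q(b_Q+h)\Big)^{1/2}+\frac{C\ell^2}h\le C\sqrt\eta\,G+\frac{C\ell^2}h.
\]
By \eqref{scales}, the last term is $o(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lse}]
Let $f$ be given by \eqref{hard}. For each $j$, let $\tilde E_j$ maximize $Z$ among the sets $E(|x|^2+v+(2j-1)h)$, $v\in\mathcal V$. Then $\tilde E_{j+1}\subset E_j\subset\tilde E_j$. So $g=\delta\sum_j\mathbf 1_{\tilde E_j}$ is quasiconcave, and $0\le g-f\le\delta$. Lemma \ref{curved} gives $\E\langle z,\theta^g-\theta^*\rangle\ge c_1VG$, while $\|\theta^g-\theta^*\|^2\le n\delta^2\le c_1VG$. Since $\hat\theta$ fits the data at least as well as $\theta^g$,
\begin{equation}\label{gain}
\E\langle z,\hat\theta-\theta^*\rangle\ge\E\Big\{\langle z,\theta^g-\theta^*\rangle-\tfrac12\|\theta^g-\theta^*\|^2\Big\}\ge\tfrac12c_1VG.
\end{equation}

We now bound the left side from above, using \eqref{peel} with $a=\eta^{-6}$ for a small power of two $\eta$. There are three kinds of levels.

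Levels outside $[-1/a,V+1/a]$ contribute at most $C\sqrt n/a$ to $\E\int\Gamma_a$, by Lemma \ref{trunc}.

Next consider the levels in $[-1/a,0]\cup[V,V+1/a]$, together with the levels in $[0,V]$ within $\eta\delta$ of a multiple of $\delta$. Their total length is at most $C\eta V$. By \eqref{global} they contribute at most $C\eta VG$.

For each remaining level, $A^*_\lambda=E_j$ for some $j$, and $W_\lambda(A)\ge\eta\delta N(A\sd E_j)$. Consider the event on which $\mathcal D$ holds, the conclusion of Lemma \ref{flat} holds, and $\sup_A|Z(A)|\le CG$. By Lemma \ref{three} with $x=\ell$, its probability tends to one. On this event, a set $A$ can give a positive value in the definition of $\Gamma_a(\lambda)$ only if
\[
N(A\sd E_j)\le\frac{CG}{a\eta\delta}\le C\eta^5nh,
\]
where we used \eqref{scales}. By \eqref{count}, such a set has $|(A\sd E_j)\cap D|\le C\eta^5h\le\eta^4h$ for large $n$ and small $\eta$. So $\Gamma_a(\lambda)\le C\sqrt\eta\,G$ by Lemma \ref{flat}. The complementary event contributes $o(G)$ to $\E\Gamma_a(\lambda)$, by \eqref{global} and the Cauchy--Schwarz inequality.

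Altogether $\E\int\Gamma_a\le C\sqrt\eta\,VG$ for large $n$. Fix $\eta$ so that this is at most $c_1VG/4$. Then \eqref{peel} and \eqref{gain} give
\[
\frac a2\,\E\|\hat\theta-\theta^*\|^2\ge\tfrac14c_1VG,
\]
which proves the theorem.
\end{proof}

\section{Model Misspecification}

Proposition \ref{key} does not involve the true regression function, so it also yields an oracle inequality.

\begin{theorem}\label{mis}
Let \eqref{model} hold with an arbitrary $f\in L_2(P)$. Then
\[
R(\hat\theta,f)\le\inf_g\Big\{3\|f-g\|^2_{L_2(P)}+C\sigma^2r_n\big(1+V(g)/\sigma\big)\Big\},
\]
where the infimum is over bounded quasiconcave functions.
\end{theorem}

\begin{proof}
Take $\sigma=1$. Comparing $\hat\theta$ with $\theta^g$ gives
\[
\|\hat\theta-\theta^*\|^2\le\|\theta^g-\theta^*\|^2+2\langle z,\hat\theta-\theta^g\rangle\le\|\theta^g-\theta^*\|^2+\tfrac14\|\hat\theta-\theta^g\|^2+2\,\Xi(g).
\]
Since $\|\hat\theta-\theta^g\|^2\le2\|\hat\theta-\theta^*\|^2+2\|\theta^g-\theta^*\|^2$, it follows that
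\begin{equation}\label{oracle}
\|\hat\theta-\theta^*\|^2\le3\|\theta^g-\theta^*\|^2+4\,\Xi(g).
\end{equation}
Take expectations and apply Proposition \ref{key}.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Birman and Solomjak(1967)]{BS67} M.~S. Birman and M.~Z. Solomjak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR Sb.}, 2, 1967.
\bibitem[Bronshtein(1976)]{Br76} E.~M. Bronshtein. $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17, 1976.
\bibitem[Chatterjee(2016)]{C16} S.~Chatterjee. An improved global risk bound in concave regression. \emph{Electron. J. Stat.}, 10, 2016.
\bibitem[Chatterjee and Lafferty(2019)]{CL19} S.~Chatterjee and J.~Lafferty. Adaptive risk bounds in unimodal regression. \emph{Bernoulli}, 25, 2019.
\bibitem[Dudley(1974)]{Du74} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 10, 1974.
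\bibitem[Dudley(1982)]{Du82} R.~M. Dudley. Empirical and Poisson processes on classes of sets or functions too large for central limit theorems. \emph{Z. Wahrsch. Verw. Gebiete}, 61, 1982.
\bibitem[Dudley(2014)]{Du14} R.~M. Dudley. \emph{Uniform Central Limit Theorems}, second edition. Cambridge University Press, 2014.
\bibitem[Han(2021)]{Han21} Q.~Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. \emph{Ann. Statist.}, 49, 2021.
\bibitem[Han and Wellner(2016)]{HW16} Q.~Han and J.~A. Wellner. Multivariate convex regression: global risk bounds and adaptation. arXiv:1601.06844, 2016.
\bibitem[Hartigan(1987)]{Ha87} J.~A. Hartigan. Estimation of a convex density contour in two dimensions. \emph{J. Amer. Statist. Assoc.}, 82, 1987.
\bibitem[Kur et~al.(2019)]{KDR19} G.~Kur, Y.~Dagan and A.~Rakhlin. Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315, 2019.
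\bibitem[Kur et~al.(2024)]{KGGS24} G.~Kur, F.~Gao, A.~Guntuboyina and B.~Sen. Convex regression in multidimensions: suboptimality of least squares estimators. \emph{Ann. Statist.}, 52, 2024.
\bibitem[Leighton and Shor(1989)]{LS89} T.~Leighton and P.~Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica}, 9, 1989.
\bibitem[Mukherjee et~al.(2024)]{MPJM24} S.~Mukherjee, R.~K. Patra, A.~L. Johnson and H.~Morita. Least squares estimation of a quasiconvex regression function. \emph{J. R. Stat. Soc. Ser. B}, 86, 2024.
\bibitem[Polonik(1998)]{Po98} W.~Polonik. The silhouette, concentration functions and ML-density estimation under order restrictions. \emph{Ann. Statist.}, 26, 1998.
\bibitem[Shor(1986)]{Sh86} P.~W. Shor. The average-case analysis of some on-line algorithms for bin packing. \emph{Combinatorica}, 6, 1986.
\bibitem[Stute(1977)]{St77} W.~Stute. Convergence rates for the isotrope discrepancy. \emph{Ann. Probab.}, 5, 1977.
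\bibitem[Talagrand(2014)]{Ta14} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem[Tsybakov(1997)]{Ts97} A.~B. Tsybakov. On nonparametric estimation of density level sets. \emph{Ann. Statist.}, 25, 1997.
\end{thebibliography}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{lemma}{0}

The two lemmas below are standard, and we include them in the form used above.

\begin{lemma}\label{max}
If $\beta>0$ and $\E e^{\beta T_j}\le e^b$ for $1\le j\le M$, then $\E\max_jT_j\le(b+\log M)/\beta$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\exp(\beta\,\E\max_jT_j)\le\sum_j\E e^{\beta T_j}\le Me^b$.
\end{proof}

\begin{lemma}\label{chain}
Let $m\ge1$, and let $\mathcal A_0,\dots,\mathcal A_m$ be successively finer partitions of a family of sets. Suppose that $\mathcal A_k$ has at most $e^{H_k}$ cells, where $H_k\ge k$, and that each cell of $\mathcal A_m$ lies in a bracket of $P$-size at most $h$. Choose a representative in every cell. Let $\pi_kA$ be the representative of the cell of $\mathcal A_k$ containing $A$, and let $\Delta_k(A)$ be the supremum of $P(A'\sd A'')$ over pairs in that cell. For $x\ge0$, with probability at least $1-3e^{-x}$, every $A$ in the family satisfies
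\[
|Z(A)-Z(\pi_0A)|\le C\sum_{k=1}^m\Big\{\sqrt{n\Delta_{k-1}(A)(H_k+x)}+H_k+x\Big\}+2nh.
\]
\end{lemma}

\begin{proof}
Fix sets $A,A'$ and put $p=P(A\sd A')$. For $|\beta|\le1$,
\[
\log\E e^{\beta(Z(A)-Z(A'))}\le np\,(e^{\beta^2/2}-1)\le np\beta^2.
\]
Hence $|Z(A)-Z(A')|\le2\sqrt{npy}+2y$ with probability at least $1-2e^{-y}$. Apply this with $y=2H_k+x$ to the pairs $(\pi_kA,\pi_{k-1}A)$, of which there are at most $e^{H_k}$. The total failure probability is at most $\sum_{k\ge1}2e^{-H_k-x}\le2e^{-x}$.

Finally, $|Z(A)-Z(\pi_mA)|$ is at most $T=\sum_{X_i\in\overline A\setminus\underline A}|z_i|$ for the bracket of its cell. Since $\E e^{|z_1|}\le3$, we have $\E e^T\le e^{2nh}$. With probability at least $1-e^{-x}$, all these sums are at most $2nh+H_m+x$. Adding the bounds proves the lemma.
\end{proof}

\end{document}
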